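\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Holomorphic maps and generalized K\"ahler structures]{Holomorphic maps and the existence of\\ generalized K\"ahler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
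\begin{quote}
{\footnotesize We prove that a compact generalized complex manifold which admits a projective holomorphic map to a generalized K\"ahler manifold is itself generalized K\"ahler. This applies to all canonical generalized complex blow-ups, to ruled manifolds and to branched coverings. In particular, $S^3\times S^5$ and $S^3\times S^7$ are generalized K\"ahler manifolds.}
\end{quote}

\section*{Introduction}

Many K\"ahler manifolds owe their metrics to one principle: a compact complex manifold which admits a projective holomorphic map to a K\"ahler manifold is K\"ahler. Blow-ups, projective bundles and branched coverings are particular cases.

Such a principle is needed even more in generalized K\"ahler geometry, where compact examples with no K\"ahler metric are scarce. The main ones are the even dimensional compact Lie groups \cite{Gua-K}, some surfaces of class VII \cite{ApoGua}, \cite{FujPon}, and some solvmanifolds and mapping tori \cite{FinTom}, \cite{BriFin}. Ornea and Pantilie \cite{OrnPan} studied holomorphic maps between manifolds which are given to be generalized K\"ahler. Here we use holomorphic maps to construct generalized K\"ahler structures. Our main result (Theorem \ref{thm:main}) is the following.

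\begin{quote}
\emph{Let $(M,L_1,L_2)$ be a generalized K\"ahler manifold and let $(X,L)$ be a compact generalized complex manifold. If there exists a projective holomorphic map $(X,L)\to(M,L_1)$ then $L$ is part of a generalized K\"ahler structure on $X$.}
\end{quote}

The structures may be twisted by a closed three-form. Nothing is assumed about their types, about the rank of the map, or about the cohomology of $M$ and $X$. \emph{Holomorphic} is meant in the sense of \cite{Cra}, up to a $B$-field, as in \cite{BCD}; Remark \ref{rem:OP} compares this with the notion of \cite{OrnPan}. \emph{Projective} means that some generalized holomorphic line bundle over $X$ is ample on the fibres. This is automatic if the fibres are finite, or if the canonical or the anticanonical bundle is ample on them (Proposition \ref{prop:canonical}).

For a compact generalized K\"ahler manifold $M$, we deduce that the following are generalized K\"ahler:

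\quad$\bullet$ the blow-up of $M$ along a generalized Poisson submanifold, whenever the generalized complex structure lifts to it (Corollary \ref{cor:blowup});

\quad$\bullet$ the projectivisation of any generalized holomorphic vector bundle of rank two over $M$ (Corollary \ref{cor:ruled});

\quad$\bullet$ the cyclic coverings of $M$ branched along a smooth generalized holomorphic divisor (Corollary \ref{cor:cover}).

The first statement was known for nondegenerate complex points in dimension four \cite{CavGua} and, in higher dimensions, under either of two additional hypotheses \cite{vdLD}. From the third we obtain that \emph{$S^3\times S^5$, $S^3\times S^7$ and, more generally, all principal $S^3$-bundles over $S^5$ and $S^7$ are generalized K\"ahler} (Theorem \ref{thm:spheres} and Corollary \ref{cor:spheres}). To our knowledge, these two products were not known to be generalized K\"ahler. Their Calabi--Eckmann complex structures do not even admit pluriclosed metrics \cite{Cav-SKT}.

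We use several earlier ideas. The construction of generalized K\"ahler metrics from the flow of a Poisson vector field attached to a line bundle is due to Hitchin \cite{Hit} and Gualtieri \cite{Gua-B}; their results correspond to the case in which $M$ is a point. Starting the flow from a degenerate structure on a blow-up is the method of \cite{CavGua} and \cite{vdLD}. The description of generalized K\"ahler structures by Dirac structures, and their deformation by imaginary two-forms, come from \cite{Gua-K}, \cite{Gua-H}. We add two facts. Firstly, \emph{every} holomorphic map pulls back a generalized K\"ahler structure to a smooth semidefinite one. Secondly, a line bundle which is holomorphic with respect to $L$ both supplies the flow and ensures that $L$ is unchanged by the deformation. Because $L$ is unchanged, the theorem can be iterated.

Our result does not contain the stability theorem of Goto \cite{Goto}, which needs no line bundle. That theorem, on the other hand, requires one of the two structures to be given by a closed pure spinor.

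Section \ref{s:linear} contains the linear algebra, and Section \ref{s:families} two facts on families of Dirac structures. In Section \ref{s:maps} we pull back generalized K\"ahler structures and define projective maps. The main theorem is proved in Section \ref{s:main}, and Sections \ref{s:appl} and \ref{s:spheres} give the applications.

\section{Linear generalized K\"ahler structures} \label{s:linear}

Let $V$ be a real vector space of dimension $2n$. We endow $\T V=V\oplus V^*$, and its complexification $\T^{\C}V$, with the bilinear form
$$\langle v+\xi,w+\eta\rangle=\xi(w)+\eta(v)\;,$$
and we denote by $\rho$ the projection onto the first summand. A real or complex two-form $\beta$ acts by $e^{\beta}(v+\xi)=v+\xi+\iota_v\beta$.

A \emph{linear generalized complex structure} is a maximal isotropic subspace $L\subseteq\T^{\C}V$ with $L\cap\overline L=0$. Equivalently, $L$ is the $\ii$-eigenspace of an orthogonal complex structure $\J$ on $\T V$.

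A pair $(L_1,L_2)$ is a \emph{linear generalized K\"ahler structure} \cite{Gua-K} if
$$L_1=L^+\oplus L^-\;,\qquad L_2=L^+\oplus\overline{L^-}\;,$$
where $\T V=C_+\oplus C_-$ is an orthogonal decomposition into a positive and a negative definite subspace, and $L^{\pm}$ are maximal isotropic in $C_{\pm}^{\C}$. Then $C_{\pm}$ are the graphs of $b\pm g$, for a two-form $b$ and a Euclidean metric $g$, and
$$L^{\pm}=\bigl\{\,v+(b\pm g)(v)\,\big|\,v\in V^{0,1}_{\pm}\,\bigr\}\;,$$
where $V^{0,1}_{\pm}$ are the $(-\ii)$-eigenspaces of orthogonal complex structures $J_{\pm}$ on $(V,g)$. (Our $J_{\pm}$ have the opposite sign to those of \cite{OrnPan}.) Note that $C_+$, $C_-$ and $L_2$ are invariant under $\J_1$.

\begin{prop}[cf.\ \cite{Gua-H}] \label{prop:criterion}
Let $L$ and $P$ be maximal isotropic subspaces of $\T^{\C}V$ such that:

{\rm (i)} $\dim(L\cap P)=\dim(L\cap\overline P)=n$;

{\rm (ii)} $\langle u,\overline u\rangle>0$ for any nonzero $u\in L\cap P$.

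Then $(L,P)$ is a linear generalized K\"ahler structure.
\end{prop}
\begin{proof}
Put $L^+=L\cap P$ and $L^-=L\cap\overline P$. By (ii), $L^+\oplus\overline{L^+}$ is the complexification of a positive definite subspace $C_+$ of dimension $2n$. Hence $C_-=C_+^{\perp}$ is negative definite. As $L^+\subseteq L$ and $\overline{L^+}\subseteq\overline P$, the space $L^-$ is orthogonal to both. Thus $L^-$ is a maximal isotropic subspace of $C_-^{\C}$. Counting dimensions gives $L=L^+\oplus L^-$ and $P=L^+\oplus\overline{L^-}$.
\end{proof}

Let $f:U\to V$ be a linear map. Put $R=U\oplus V^*$ and define $p:R\to\T U$ and $q:R\to\T V$ by
$$p(u,\xi)=u+f^*\xi\;,\qquad q(u,\xi)=f(u)+\xi\;.$$
Then $(p,q)$ is injective and $\langle pr,pr'\rangle=\langle qr,qr'\rangle$ for any $r,r'\in R$. If we denote $N=\ker f^*\subseteq V^*$ then
\begin{equation} \label{e:N}
q(\ker p)=N\;,\qquad q(R)=N^{\perp}\;,\qquad\ker q=\ker f\;.
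\end{equation}
The \emph{pull back} of a maximal isotropic subspace $L'\subseteq\T^{\C}V$ is $f^*L'=p\bigl(q^{-1}(L')\bigr)$. It is maximal isotropic (see \cite[\S1]{OrnPan}).

\begin{defn}[\cite{Cra}] \label{defn:linear}
Let $U$ and $V$ be endowed with linear generalized complex structures $\J_U$ and $\J_V$. We say that $f$ is \emph{holomorphic} if the image of $(p,q)$ is invariant under $\J_U\oplus\J_V$. Equivalently, there is a complex structure $\J_R$ on $R$ for which $p$ and $q$ are complex linear.
\end{defn}

\begin{rem} \label{rem:OP}
Let $\pi_U=\rho\circ\J_U|_{U^*}$ and $\pi_V=\rho\circ\J_V|_{V^*}$ be the associated Poisson bivectors. If $f$ is holomorphic then, by applying $\J_R$ to $(0,\xi)$, we see that $f$ is a Poisson morphism, and that
$$\J_U(f^*\xi)=\pi_U(f^*\xi)+\ii f^*\xi$$
for any covector $\xi$ with $\J_V\xi=\ii\xi$. These covectors and their conjugates span $(\ker\pi_V)^{\C}$. Therefore $f$ is generalized complex linear in the sense of \cite{OrnPan} if and only if $f^*(\ker\pi_V)\subseteq\ker\pi_U$, that is, $f({\rm im}\,\pi_U)\subseteq{\rm im}\,\pi_V$. We shall not need this extra condition.
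\end{rem}

The next result is the reason why no assumption on the rank of the map will be needed.

\begin{prop} \label{prop:linear}
Let $(L_1,L_2)$ be a linear generalized K\"ahler structure on $V$, corresponding to $(g,b,J_+,J_-)$. Let $f:(U,L)\to(V,L_1)$ be holomorphic and put $P=f^*L_2$. Then the following assertions hold:

{\rm (i)} $N^{\C}\cap L_2=0$. Consequently, $q(R^{\C})+L_2=\T^{\C}V$ and $p$ is injective on $q^{-1}(L_2)$.

{\rm (ii)} There are complex structures $I_{\pm}$ on $U$, with $(-\ii)$-eigenspaces $U^{0,1}_{\pm}$, such that
\begin{align*}
L\cap P&=\bigl\{\,u+\bigl(f^*(b+g)\bigr)(u)\,\big|\,u\in U^{0,1}_+\,\bigr\}\;,\\
L\cap\overline P&=\bigl\{\,u+\bigl(f^*(b-g)\bigr)(u)\,\big|\,u\in U^{0,1}_-\,\bigr\}\;.
\end{align*}

{\rm (iii)} $f\circ I_{\pm}=J_{\pm}\circ f$, and $I_+=I_-$ on $\ker f$.
\end{prop}
\begin{proof}
As $q(R)$ is $\J_1$-invariant, so is $N$, by \eqref{e:N}. Hence, if $a\in N^{\C}\cap L_2$ then the components of $a$ in $L^+$ and $\overline{L^-}$ belong to $N^{\C}$. But $N$ is isotropic and $C_{\pm}$ are definite, so $N\cap C_{\pm}=0$. Thus $a=0$, and the rest of (i) follows from \eqref{e:N}.

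The subspaces
$$R_{\pm}=q^{-1}(C_{\pm})=\bigl\{\bigl(u,(b\pm g)(f(u))\bigr)\,\big|\,u\in U\bigr\}$$
are $\J_R$-invariant and project isomorphically onto $U$. Let $I_{\pm}$ correspond to $-\J_R|_{R_{\pm}}$. Then (iii) holds because $q$ is complex linear and $R_+\cap R_-=\ker q=\ker f$.

The right hand side of the first relation of (ii) is the image through $p$ of the $\ii$-eigenspace of $\J_R|_{R_+}$. Hence it is contained in $L\cap P$. Conversely, let $r\in R^{\C}$ be such that $pr\in L$ and $qr\in L_2$, and let $r''$ be its component in the $(-\ii)$-eigenspace of $\J_R$. Then $pr''=0$, so that $qr''\in N^{\C}$. Also $qr''\in L_2$, as $L_2$ is $\J_1$-invariant. By (i) we have $qr''=0$, and hence $r''=0$. Therefore $\J_Rr=\ii r$ and $qr\in L_1\cap L_2=L^+$, which gives $r\in R_+^{\C}$.

The second relation of (ii) is proved in the same way, with $\overline{L_2}$ instead of $L_2$.
\end{proof}

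\section{Families of Dirac structures} \label{s:families}

Let $X$ be a manifold endowed with a closed real three-form $H$. The sections of $\T X=TX\oplus T^*X$ carry the \emph{Courant bracket}
$$[v+\xi,w+\eta]=[v,w]+\Lie_v\eta-\iota_w\dif\xi-\iota_w\iota_vH\;,$$
which satisfies
\begin{equation} \label{e:axioms}
[a,u]+[u,a]=\dif\langle a,u\rangle\;,\qquad\rho(u)\langle a,w\rangle=\langle[u,a],w\rangle+\langle a,[u,w]\rangle\;.
\end{equation}

By a \emph{Dirac structure} we mean a maximal isotropic subbundle $L\subseteq\T^{\C}X$ whose space of sections is closed under this bracket. It is a complex Lie algebroid with anchor $\rho$. We denote by $\dif_L$ its differential, which satisfies $\dif_L\circ\rho^*=\rho^*\circ\dif$. If $\beta$ is a closed complex two-form then $e^{\beta}L$ is a Dirac structure, and $e^{\beta}:L\to e^{\beta}L$ is an isomorphism of Lie algebroids. An arbitrary real two-form $B$ gives an isomorphism $e^B$ between the brackets of two three-forms which differ by $\dif B$.

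\emph{Generalized complex} and \emph{generalized K\"ahler structures} are Dirac structures, and pairs of Dirac structures, which at each point are as in Section \ref{s:linear}. We refer to \cite{Gua-C}, \cite{Gua-K} for these notions.

In the rest of this section $X$ is compact. A smooth family $a_t$ of real sections of $\T X$ has a \emph{flow} (see \cite{Gua-C}). This is the family $\Psi_t$ of automorphisms of $\T X$, covering diffeomorphisms of $X$ and preserving the pairing and the bracket, such that $\Psi_0={\rm Id}$ and $\frac{\dif}{\dif t}\Psi_tu=-[a_t,\Psi_tu]$. If $H=0$ then the flow of a vector field is given by push forward through its usual flow.

The \emph{velocity} of a smooth family $L_t$ of Dirac structures is the section $\dot L_t$ of $\Lambda^2L_t^*$ characterised by $\dot L_t(u_t,w_t)=\langle\dot u_t,w_t\rangle$, for any smooth families $u_t$, $w_t$ of sections of $L_t$. The family is constant if and only if its velocity is zero. If $\beta_t$ are closed two-forms then, under the identification given by $e^{\beta_t}$, the velocity of $e^{\beta_t}L_t$ is $\dot L_t+\rho^*\dot\beta_t$.

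\begin{lem}[cf.\ \cite{Gua-C}] \label{lem:velocity}
Let $\Psi_t$ be the flow of $a_t$. Then $L_t=\Psi_t(L_0)$, for all $t$, if and only if $\dot L_t=\dif_{L_t}\langle a_t,\cdot\rangle$, for all $t$.
\end{lem}
\begin{proof}
From \eqref{e:axioms} we obtain, for any sections $u$ and $w$ of a Dirac structure $L$,
$$\bigl(\dif_L\langle a,\cdot\rangle\bigr)(u,w)=\rho(u)\langle a,w\rangle-\rho(w)\langle a,u\rangle-\langle a,[u,w]\rangle=-\langle[a,u],w\rangle\;.$$
Let $L'_t=\Psi_t^{-1}(L_t)$ and write the sections of $L_t$ as $u_t=\Psi_tu'_t$. Then we have $\dot u_t=-[a_t,u_t]+\Psi_t\dot u'_t$, and therefore
$$\dot L_t(u_t,w_t)=\bigl(\dif_{L_t}\langle a_t,\cdot\rangle\bigr)(u_t,w_t)+\langle\Psi_t\dot u'_t,\Psi_tw'_t\rangle\;.$$
The last term vanishes identically if and only if $L'_t$ is constant.
\end{proof}

The first consequence is a version of Moser's argument.

\begin{prop} \label{prop:Moser}
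Let $\beta_t$, $0\leq t\leq t_0$, be a smooth family of closed complex two-forms, with $\beta_0=0$, such that all the $e^{\beta_t}L$ are generalized complex structures. Suppose that $\rho^*\dot\beta_t=\dif_L\ep_t$, for a smooth family $\ep_t$ of sections of $L^*$.

Then $e^{\beta_t}L=\Psi_t(L)$, for some flow $\Psi_t$.
\end{prop}
\begin{proof}
As $L_t=e^{\beta_t}L$ contains no nonzero real element, $a\mapsto\langle a,\cdot\rangle$ is an isomorphism of real vector bundles from $\T X$ onto $L_t^*$. Define $a_t$ by $\langle a_t,e^{\beta_t}u\rangle=\ep_t(u)$, for $u\in L$, and apply Lemma \ref{lem:velocity}.
\end{proof}

The second is the flow construction of Hitchin and Gualtieri.

\begin{prop}[cf.\ \cite{Hit}, \cite{Gua-B}] \label{prop:flow}
Let $(X,I)$ be a compact complex manifold and let $Q$ be a Dirac structure on $X$, for $H=0$, such that $Q\cap T^{\C}X=T^{0,1}X$. Let $K$ be a closed real two-form such that $\rho^*K=\dif_Q\ep$, where $\ep$ is a section of $Q^*$ which is zero on $T^{0,1}X$.

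Then there exists a real vector field $Z$, with flow $\psi_t$, such that
$$e^{F_t}Q=(\psi_t)_*Q\;,\qquad\text{where}\quad F_t=\int_0^t(\psi_s)_*K\,\dif s\;.$$
\end{prop}
\begin{proof}
As $Q$ is maximal isotropic, its projection to the cotangent bundle is the annihilator of $Q\cap T^{\C}X$. Thus $Q/T^{0,1}X$ is the bundle of $(1,0)$-forms, and $\ep=\langle Z,\cdot\rangle|_Q$ for a unique real vector field $Z$.

As $Z$ is invariant under its flow, Lemma \ref{lem:velocity} shows that the velocity of $(\psi_t)_*Q$ is $\rho^*\bigl((\psi_t)_*K\bigr)=\rho^*\dot F_t$. Hence $e^{-F_t}(\psi_t)_*Q$ is constant.
\end{proof}

\section{Holomorphic maps to generalized K\"ahler manifolds} \label{s:maps}

\begin{defn}[\cite{Cra}, \cite{BCD}] \label{defn:holo}
Let $(X,L)$ and $(M,L_1)$ be generalized complex manifolds and let $H$ be the three-form of $M$. A map $\phi:X\to M$ is \emph{holomorphic} if, after transforming $L$ by some real two-form $B$, the three-form of $X$ is $\phi^*H$ and the differential of $\phi$ is holomorphic at each point.
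\end{defn}

The transformation $e^B$ takes generalized K\"ahler structures to generalized K\"ahler structures. We may and shall assume that $B=0$.

Throughout this section, $(M,L_1,L_2)$ is a generalized K\"ahler manifold, corresponding to $(g,b,J_+,J_-)$, and $\phi:(X,L)\to(M,L_1)$ is a holomorphic map, with $X$ compact. We apply the notation of Section \ref{s:linear} to $\dif\phi$. Thus $R=TX\oplus\phi^*(T^*M)$ is a vector bundle, and $\J_R$ and $I_{\pm}$ are smooth. We write $P=\phi^*L_2$ for the pull back in the sense of Section \ref{s:linear}, and
$$\ell_+=L\cap P\;,\qquad\ell_-=L\cap\overline P\;.$$

\begin{prop} \label{prop:pullback}
{\rm (i)} $P$ is a Dirac structure.

{\rm (ii)} $I_{\pm}$ are integrable, $\rho:\ell_{\pm}\to T^{0,1}_{\pm}X$ are isomorphisms of Lie algebroids, and $\phi:(X,I_{\pm})\to(M,J_{\pm})$ are holomorphic.

{\rm (iii)} The set
$$Q=\Bigl\{\,v+\frac{\xi-\eta}{2\ii}\;\Big|\;v+\xi\in L\,,\ v+\eta\in\overline P\,\Bigr\}$$
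is a Dirac structure for the zero three-form, and $Q\cap T^{\C}X=T^{0,1}_-X$. The map $Q\to L$, given by $v+\frac{\xi-\eta}{2\ii}\mapsto v+\xi$, is a well defined morphism of Lie algebroids which sends $T^{0,1}_-X$ onto $\ell_-$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:linear}(i), $q^{-1}(L_2)$ is a smooth subbundle of $R^{\C}$ which is mapped by $p$ isomorphically onto $P$. Under this transversality condition, the pull back of a Dirac structure is a Dirac structure (see \cite{Bur}, \cite[\S2]{BCD}). This proves (i).

By Proposition \ref{prop:linear}(ii), $\ell_{\pm}$ are smooth subbundles which project isomorphically onto $T^{0,1}_{\pm}X$. Being intersections of Dirac structures, they are involutive, and (ii) follows.

In particular, $L\cap\overline P$ contains no nonzero covector; equivalently, $\rho(L)+\rho(\overline P)=T^{\C}X$. Hence
$$A=\bigl\{(u,u')\in L\oplus\overline P\,\big|\,\rho(u)=\rho(u')\bigr\}$$
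is a Lie algebroid, of rank $\dim X$, for the componentwise bracket. The map $(v+\xi,v+\eta)\mapsto v+\frac{\xi-\eta}{2\ii}$ is injective on $A$ and has isotropic image. It preserves the brackets, as the terms containing $\phi^*H$ cancel in the difference. Thus it identifies $A$ with the Dirac structure $Q$. Under this identification, $Q\to L$ is the first projection and $Q\cap T^{\C}X$ is $\{(u,u)\,|\,u\in\ell_-\}$.
\end{proof}

If $\phi$ is the identity map then $Q$ corresponds to the holomorphic Poisson structure on $(M,J_-)$ associated to $(L_1,L_2)$; see \cite{Gua-K}, and compare \cite[\S6]{OrnPan}.

A \emph{generalized holomorphic vector bundle} over $(X,L)$ is a complex vector bundle $\E$ endowed with a flat $L$-connection $D$ \cite{Gua-C}. By restricting $D$ to $\ell_-$, we make $\E$ a holomorphic vector bundle over $(X,I_-)$. Also, the fibres of $\phi$ are compact complex subspaces of $(X,I_-)$.

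\begin{defn} \label{defn:projective}
We say that $\phi$ is \emph{projective} if there exists a generalized holomorphic line bundle over $(X,L)$ which is ample on each fibre of $\phi$.
\end{defn}

\begin{exm} \label{exm:det}
The line bundle $\mathcal{K}_L=\det L\otimes\det(T^{\C}X)^*$ is generalized holomorphic \cite{ELW}, with
$$D_u(\lambda\otimes\mu)=[u,\lambda]\otimes\mu+\lambda\otimes\Lie_{\rho(u)}\mu\;.$$
In real cohomology, $c_1(\mathcal{K}_L)=c_1(L)$.
\end{exm}

\begin{prop} \label{prop:canonical}
The map $\phi$ is projective in each of the following cases:

{\rm (i)} Its fibres are finite.

{\rm (ii)} The canonical bundle $K_X$ of $(X,I_-)$ is ample on each fibre.

{\rm (iii)} The dual of $K_X$ is ample on each fibre.
\end{prop}
\begin{proof}
In case (i), take the trivial line bundle.

For the other two cases, we work in real cohomology. The pairing identifies $L/\ell_-$ with the dual of $\overline P/\ell_-$. Hence
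$$c_1(L)=2c_1(\ell_-)-c_1(\overline P)=2c_1(K_X)+c_1(P)\;.$$
By Proposition \ref{prop:linear}(i), $P$ is isomorphic to the kernel of a surjection from $R^{\C}$ onto a vector bundle pulled back from $M$. As $c_1(R^{\C})=0$, the class $c_1(P)$ is zero on the fibres. Thus $c_1(\mathcal{K}_L)=2c_1(K_X)$ on each fibre. The fibres are projective, so the ampleness of a line bundle over them depends only on its real Chern class. Therefore $\mathcal{K}_L$ or its dual is as required.
\end{proof}

\section{Projective maps and generalized K\"ahler structures} \label{s:main}

We can now prove the main result.

\begin{thm} \label{thm:main}
Let $(M,L_1,L_2)$ be a generalized K\"ahler manifold, let $(X,L)$ be a compact generalized complex manifold, and let $\phi:(X,L)\to(M,L_1)$ be a projective holomorphic map.

Then there exists a smooth family $L'_t$, $0\leq t\leq t_0$, of Dirac structures on $X$, with $t_0>0$ and $L'_0=\phi^*L_2$, such that $(L,L'_t)$ is a generalized K\"ahler structure for any $t>0$.
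\end{thm}

We keep the notation of Section \ref{s:maps}. Projectivity enters the proof only through the following lemma.

\begin{lem} \label{lem:K}
There exist a closed real two-form $K$ on $X$ and a section $\ep$ of $L^*$ such that:

{\rm (i)} $K(x,I_-x)>0$ for any nonzero $x\in\ker\dif\phi$;

{\rm (ii)} $\rho^*K=\dif_L\ep$ and $\ep|_{\ell_-}=0$.
\end{lem}
\begin{proof}
Let $(\E,D)$ be as in Definition \ref{defn:projective}. For a proper holomorphic map, a line bundle which is ample on a fibre is relatively ample over a neighbourhood of its image (see \cite[\S1]{Nak}). Hence $M$ is covered by open sets $U_j$ such that some power of $\E$ embeds $\phi^{-1}(U_j)$ into the product of $U_j$ and a projective space. The Fubini--Study metric then gives a Hermitian metric $h_j$ on $\E|_{\phi^{-1}(U_j)}$ whose curvature is positive on $\ker\dif\phi$.

Let $(\chi_j)$ be a subordinate partition of unity on $M$ and put $h=\prod_jh_j^{\chi_j\circ\phi}$. Let $\nabla$ be the Chern connection of $h$, let $\Theta$ be its curvature, and put $K=\ii\Theta$. As $\phi:(X,I_-)\to(M,J_-)$ is holomorphic, $\dif(\chi_j\circ\phi)$ and $\partial\overline\partial(\chi_j\circ\phi)$ restrict to zero on $\ker\dif\phi$. Therefore the restriction of $\Theta$ to $\ker\dif\phi$ is a convex combination of the curvatures of the $h_j$. This proves (i).

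Write $D_u=\nabla_{\rho(u)}+\theta(u)$, where $\theta$ is a section of $L^*$. Both connections induce the holomorphic structure of $\E$, so $\theta|_{\ell_-}=0$. The flatness of $D$ reads $\rho^*\Theta+\dif_L\theta=0$. Thus $\ep=-\ii\theta$ satisfies (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\dim X=2n$ and let $K$ and $\ep$ be as in Lemma \ref{lem:K}. Pull back $\ep$ through the morphism $Q\to L$ of Proposition \ref{prop:pullback}(iii). Then the hypotheses of Proposition \ref{prop:flow} are satisfied, with $I=I_-$. We obtain a vector field $Z$, with flow $\psi_t$, and closed real two-forms $F_t$ such that
\begin{equation} \label{e:F}
F_0=0\;,\qquad\dot F_t=(\psi_t)_*K\;,\qquad e^{F_t}Q=(\psi_t)_*Q\;.
\end{equation}

Consider the Dirac structures
$$L_t=e^{\ii F_t}L\;,\qquad P_t=e^{\ii F_t}P\;.$$
We claim that, for small $t>0$, they satisfy the conditions of Proposition \ref{prop:criterion} at each point.

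Firstly, $L_t\cap P_t=e^{\ii F_t}\ell_+$ has dimension $n$.

Secondly, we have $\overline{P_t}=e^{-\ii F_t}\overline P$. Hence the elements of $L_t\cap\overline{P_t}$ correspond bijectively to the pairs $(v+\xi,v+\eta)\in L\oplus\overline P$ such that $\xi+\ii\,\iota_vF_t=\eta-\ii\,\iota_vF_t$, that is,
$$\frac{\xi-\eta}{2\ii}+\iota_vF_t=0\;.$$
By the proof of Proposition \ref{prop:pullback}(iii), these pairs correspond bijectively to the elements of $(e^{F_t}Q)\cap T^{\C}X$. By \eqref{e:F}, this intersection is $(\psi_t)_*T^{0,1}_-X$. So $L_t\cap\overline{P_t}$ has dimension $n$.

Thirdly, any element of $L_t\cap P_t$ is of the form
$$u=v+\bigl(\phi^*(b+g)\bigr)(v)+\ii\,\iota_vF_t\;,\qquad v=x+\ii I_+x\;,$$
with $x\in TX$. Now $\phi^*g$ is $I_+$-invariant and $F_t(v,\overline v)=-2\ii F_t(x,I_+x)$. Hence
\begin{equation} \label{e:metric}
\tfrac14\langle u,\overline u\rangle=(\phi^*g)(x,x)+F_t(x,I_+x)\;.
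\end{equation}
Let $S$ be the unit sphere bundle of some Riemannian metric on $X$. As $I_+=I_-$ on $\ker\dif\phi$, Lemma \ref{lem:K}(i) gives a constant $c>0$ and an open neighbourhood $W\subseteq S$ of the compact set $S\cap\ker\dif\phi$ such that $K(x,I_+x)\geq c$ on $W$. On the compact set $S\setminus W$ we have $\phi^*g\geq c'$, for some $c'>0$. Also $F_t=tK+O(t^2)$, uniformly on $X$. Thus \eqref{e:metric} is at least $ct-O(t^2)$ on $W$, and at least $c'-O(t)$ on $S\setminus W$. This proves the claim.

Consequently, there exists $t_0>0$ such that $(L_t,P_t)$ is a generalized K\"ahler structure for $0<t\leq t_0$. In particular, $L_t$ is a generalized complex structure for $0\leq t\leq t_0$.

It remains to carry $L_t$ back to $L$. As $K$ is closed, $\dot F_t=K+\dif\alpha_t$, where $\alpha_t=-\int_0^t(\psi_s)_*(\iota_ZK)\,\dif s$. By Lemma \ref{lem:K}(ii),
$$\rho^*(\ii\dot F_t)=\dif_L(\ii\ep+\ii\rho^*\alpha_t)\;.$$
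Proposition \ref{prop:Moser} now gives a flow $\Psi_t$ such that $L_t=\Psi_t(L)$. The family $L'_t=\Psi_t^{-1}(P_t)$ has the required properties.
\end{proof}

\begin{rem}
1) The complex structures of the pair $(L_t,P_t)$ are $I_+$ and $(\psi_t)_*I_-$, and its metric is given by \eqref{e:metric}. In particular, $\phi:(X,I_+)\to(M,J_+)$ is holomorphic with respect to one of the two complex structures of this pair.

2) The three-form of $X$ is not changed. So the theorem also holds in the untwisted setting of \cite{OrnPan}.

3) The conclusion concerns $L$ itself. Hence it also holds, with no claim about the family $L'_t$, if $\phi$ is a composition of projective holomorphic maps between compact manifolds. Also, as $(L_2,L_1)$ is generalized K\"ahler, either of the two structures may be used at each step of an iterated construction.

4) A map from $(X,L)$ to a point is holomorphic if and only if, up to a $B$-field, $L$ is given by a holomorphic Poisson structure. In this case we recover the existence of generalized K\"ahler structures on Poisson manifolds with an ample Poisson line bundle \cite{Hit}, \cite{Gua-B}.
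\end{rem}

\section{Blow-ups, ruled manifolds and branched coverings} \label{s:appl}

Let $(M,L_1)$ be a generalized complex manifold. A closed submanifold $Y\subseteq M$ is \emph{generalized Poisson} if its conormal bundle is $\J_1$-invariant. Its conormal spaces are then complex Lie algebras. We shall use the following facts from \cite[\S3.1]{BCD}, which build on \cite{Pol}:

\quad$\bullet$ there is a canonical blow-up $\phi:X\to M$ along $Y$;

\quad$\bullet$ $X$ has a generalized complex structure $L$ for which $\phi$ is holomorphic if and only if the conormal Lie algebras are \emph{degenerate}, that is, $[x,y]z+[y,z]x+[z,x]y=0$ in their symmetric squares;

\quad$\bullet$ in this case, locally over $M$ and up to a $B$-field on $M$, the map $\phi$ is the product of the identity map of a symplectic ball and the usual blow-up of a holomorphic Poisson manifold along a Poisson submanifold.

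\begin{cor} \label{cor:blowup}
Let $(M,L_1,L_2)$ be a compact generalized K\"ahler manifold, and let $\phi:X\to M$ be the blow-up along a generalized Poisson submanifold $Y$ of $(M,L_1)$. Then the following assertions are equivalent:

{\rm (i)} The conormal Lie algebras of $Y$ are degenerate.

{\rm (ii)} $X$ has a generalized K\"ahler structure $(L,L')$ such that $\phi:(X,L)\to(M,L_1)$ is holomorphic.
\end{cor}
\begin{proof}
Only (i)$\Longrightarrow$(ii) needs a proof. A fibre of $\phi$ which is not a point is a projective space $\C P^{k-1}$, where $2k\geq4$ is the real codimension of $Y$. On it, the $(0,1)$-bundle of $I_-$ is $L\cap(\ker\dif\phi)^{\C}$. By the local model, this is the usual complex structure.

In the same model, $L$ is isomorphic, as a smooth bundle, to the sum of a trivial bundle and two copies of the holomorphic cotangent bundle of the usual blow-up. Hence $\mathcal{K}_L$ has degree $-2(k-1)$ on the lines of the fibre. So the dual of $\mathcal{K}_L$ is ample on all the fibres, and Theorem \ref{thm:main} applies.
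\end{proof}

In \cite{vdLD}, the blow-up is shown to be generalized K\"ahler if the conormal Lie algebras are abelian, or if they are degenerate and $Y$ is contained in a suitable Poisson divisor. In the first case the flow is obtained from the exceptional divisor, which is not Poisson in general. The line bundle $\mathcal{K}_L$ is always available.

For the next application, compare the description of Poisson structures on $\C P^1$-bundles in \cite{Pol}.

\begin{cor} \label{cor:ruled}
Let $(M,L_1,L_2)$ be a compact generalized K\"ahler manifold and let $(\E,D)$ be a generalized holomorphic vector bundle of rank two over $(M,L_1)$. Then $X=\mathbb{P}(\E)$ has a generalized K\"ahler structure $(L,L')$ such that the projection $\phi:(X,L)\to(M,L_1)$ is holomorphic.
\end{cor}
\begin{proof}
Let $\V=\ker\dif\phi$, and use $p$ to identify $R$ with $\V^{\perp}\subseteq\T X$. In a local trivialisation, write $D_u=\rho(u)+\theta(u)$. Put $\widehat u=u-\theta(u)^{\sharp}$, where $\theta(u)^{\sharp}$ is the holomorphic vector field on $\C P^1$ induced by the matrix $\theta(u)$. Modulo $\V^{0,1}$, this is independent of the trivialisation.

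Let $A\subseteq R^{\C}$ be spanned by $\V^{0,1}$ and by the $\widehat u$, for $u\in L_1$. Then $q$ maps $A$ onto $L_1$, with kernel $\V^{0,1}$. Hence $A$ is isotropic and $R^{\C}=A\oplus\overline A$. The flatness of $D$ gives $[\widehat u,\widehat w]=\widehat{[u,w]}$, and it follows that $A$ is involutive.

The bundle $A^{\perp}/A$ has rank two. So $A$ is contained in exactly two maximal isotropic subbundles, whose intersection is $A$. One of them is $A\oplus\V^{1,0}$; let $L$ be the other. The three-form $\langle[\cdot,\cdot],\cdot\rangle$ on $L$ vanishes when two of its arguments are in $A$. As $L/A$ has rank one, this form is zero, and $L$ is a Dirac structure.

Any element of $L\cap\overline L$ is orthogonal to $A\oplus\overline A$, and so belongs to $\V^{\C}$. As $L\cap\V^{\C}=\V^{0,1}$, we obtain $L\cap\overline L=0$. Moreover, $\phi$ is holomorphic, with $A$ the $\ii$-eigenbundle of $\J_R$. Finally, $K_X$ has degree $-2$ on the fibres. We conclude by Proposition \ref{prop:canonical}(iii) and Theorem \ref{thm:main}.
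\end{proof}

We now turn to coverings. Let $s$ be a smooth section of a complex line bundle over $(M,L_1)$. We say that $s$ defines a \emph{smooth generalized holomorphic divisor} if it is transverse to the zero section and, in local trivialisations, $\rho(u)(s)$ is a smooth multiple of $s$ for any section $u$ of $L_1$. The latter condition holds if $Ds=0$ for some $L_1$-connection $D$.

\begin{prop} \label{prop:cover}
Let $\mathcal{N}$ be a smooth complex line bundle over the generalized complex manifold $(M,L_1)$, and let $s$ be a section of $\mathcal{N}^m$, $m\geq1$, which defines a smooth generalized holomorphic divisor. Then
$$X=\{\,x\in\mathcal{N}\,|\,x^m=s\,\}$$
has a generalized complex structure for which the projection $\phi:X\to M$ is holomorphic.
\end{prop}
\begin{proof}
We may assume $m\geq2$. Let $Y$ be the zero set of $s$. Over $M\setminus Y$ the map $\phi$ is a local diffeomorphism, and there we put $L=\phi^*L_1$. It suffices to extend $L$ to a smooth subbundle of $\T^{\C}X$ with $L\cap\overline L=0$. The remaining conditions then hold by continuity.

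Near a point of $Y$, trivialise $\mathcal{N}$ and choose coordinates $(s,y)$ on $M$, so that $(x,y)$ are coordinates on $X$. Call a section $w$ of $\T^{\C}M$ \emph{liftable} if $\rho(w)(\overline s)=0$ and $\rho(w)(s)$ is a smooth multiple of $s$. As $s\,\partial_s=\frac xm\,\partial_x$, the pull back $\widehat w$ of a liftable section extends smoothly over $x=0$. Its value there is the class of $w$ in $(N^*Y)^{\perp}/N^*Y=\T Y$, complexified, where $N^*Y$ is the conormal bundle.

By hypothesis, there is a local section $a$ of $\T^{\C}M$ such that $\rho(u)(s)=s\langle a,u\rangle$ for any $u\in L_1$. Equivalently, $\dif s-sa$ is a section of $L_1$. Thus, along $Y$, we have $\dif s\in L_1$ and $\dif\overline s\in\overline{L_1}$. In particular, $N^*Y$ is $\J_1$-invariant and $\dif\overline s\notin L_1$. So we can choose a local section $u_1$ of $L_1$ with $\rho(u_1)(\overline s)=1$. Put
$$w=-a+\bigl(\rho(a)(\overline s)\bigr)u_1\;,\qquad u_0=\dif s+sw\;.$$
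Then $u_0$ is a section of $L_1$ and $\rho(w)(\overline s)=0$. From $\langle u_0,u_0\rangle=0$ we obtain $2\rho(w)(s)=-s\langle w,w\rangle$. Hence $w$ is liftable, and so is $w_1=u_1-\partial_{\overline s}$.

Complete $u_0$ to a local frame $u_0,u_2,\ldots,u_r$ of $\{u\in L_1\,|\,\rho(u)(\overline s)=0\}$, where $r=\dim M-1$. All of these sections are liftable. The smooth sections
$$\dif x+\tfrac xm\,\widehat w\;,\qquad\partial_{\overline x}+m\,\overline x^{\,m-1}\,\widehat w_1\;,\qquad\widehat u_2\,,\ldots,\widehat u_r$$
span $L$ where $x\neq0$, because the first two are nonzero multiples of the pull backs of $u_0$ and $u_1$. At $x=0$ they span $\C\,\dif x\oplus\C\,\partial_{\overline x}\oplus L_Y$, where $L_Y$ is the $\ii$-eigenspace of the complex structure induced by $\J_1$ on $(N^*Y)^{\perp}/N^*Y$. This subspace has dimension $\dim X$ and meets its conjugate trivially.
\end{proof}

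Together with Proposition \ref{prop:canonical}(i) and Theorem \ref{thm:main}, this gives the following.

\begin{cor} \label{cor:cover}
If $(M,L_1,L_2)$ is a compact generalized K\"ahler manifold then any covering $X$ as in Proposition \ref{prop:cover} is generalized K\"ahler.
\end{cor}

\section{Compact Lie groups and products of spheres} \label{s:spheres}

Let $G$ be a compact connected Lie group of even dimension, with Lie algebra $\mathfrak g$ and a bi-invariant metric $g$. Choose a maximal torus, a system of positive roots, and an orthogonal complex structure on the Lie algebra $\mathfrak t$ of the torus. Then
$$\mathfrak s=\mathfrak t^{0,1}\oplus\bigoplus_{\alpha>0}\mathfrak g^{\alpha}$$
is a solvable subalgebra of $\mathfrak g^{\C}$. Its left and right translates are the $(0,1)$-bundles of two complex structures $J_+$ and $J_-$. The quadruple $(g,0,J_+,J_-)$ corresponds to a generalized K\"ahler structure $(L_1,L_2)$ on $G$, with $H$ a multiple of the Cartan three-form \cite[\S2.4]{Gua-K}.

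\begin{prop} \label{prop:coefficient}
Let $V$ be a unitary representation of $G$, with $\dim_{\C}V\geq2$, such that $G$ acts transitively on the unit sphere $S(V)$. Then there exist $v\in S(V)$ and a nonzero $\lambda\in V^*$ such that the function $s(\gamma)=\lambda(\gamma v)$, $\gamma\in G$, defines a smooth generalized holomorphic divisor on $(G,L_1)$.
\end{prop}
\begin{proof}
By Lie's theorem, we can choose $v$ and $\lambda$ to be common eigenvectors of $\mathfrak s$. For $\zeta\in\mathfrak s$, the corresponding left and right invariant complex vector fields satisfy
$$(\zeta^ls)(\gamma)=\lambda(\gamma\zeta v)\;,\qquad(\zeta^rs)(\gamma)=\lambda(\zeta\gamma v)\;.$$
Both of these are constant multiples of $s(\gamma)$. Now $L_1$ has a global frame whose image through $\rho$ consists of such vector fields. Hence $\rho(u)(s)$ is a smooth multiple of $s$, for any section $u$ of $L_1$.

Finally, $\gamma\mapsto\gamma v$ is a submersion onto $S(V)$, and $0$ is a regular value of $\lambda|_{S(V)}$.
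\end{proof}

\begin{thm} \label{thm:spheres}
Let $X$ be the total space of a principal bundle of one of the following kinds:

{\rm (i)} an ${\rm SU}(n)$-bundle over $S^{2n+1}$, with $n\geq2$ even;

{\rm (ii)} a ${\rm U}(n)$-bundle over $S^{2n+1}$, with $n$ odd;

{\rm (iii)} an ${\rm Sp}(n)$-bundle over $S^{4n+3}$, with $n$ odd.

Then $X$ admits a generalized K\"ahler structure.
\end{thm}
\begin{proof}
Denote by $G'$ the structural group and by $S^k$ the base. Let $G$ be ${\rm SU}(n+1)$, ${\rm U}(n+1)$ or ${\rm Sp}(n+1)$, respectively, and let $V$ be its standard complex representation. Then $\dim G$ is even and $S(V)=S^k$. Choose $v$ and $\lambda$ as in Proposition \ref{prop:coefficient}, with $|\lambda|=1$.

The map $G\to S^k$, $\gamma\mapsto\gamma v$, is a principal $G'$-bundle. It is classified by the image $\omega\in\pi_{k-1}(G')$ of the generator of $\pi_k(S^k)$. The group $\pi_{k-1}(G)$ is in the stable range, and it is zero by Bott periodicity \cite{Bott}. Hence $\omega$ generates $\pi_{k-1}(G')$. The latter group is finite, as $k-1$ is even. Therefore the given bundle is classified by $m\omega$, for some integer $m\geq1$.

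By Proposition \ref{prop:coefficient} and Corollary \ref{cor:cover}, the manifold
$$X_m=\bigl\{\,(\gamma,x)\in G\times\C\,\big|\,x^m=\lambda(\gamma v)\,\bigr\}$$
is generalized K\"ahler. It is the pull back of the bundle $G\to S^k$ to
$$\Sigma_m=\bigl\{\,(z,x)\in S(V)\times\C\,\big|\,x^m=\lambda(z)\,\bigr\}\;.$$
By projecting $z$ orthogonally onto $\ker\lambda$, we identify $\Sigma_m$ with the hypersurface $|z'|^2+|x|^{2m}=1$ of $\ker\lambda\oplus\C$. This is diffeomorphic to $S^k$ by radial projection. The map $\Sigma_m\to S(V)$ is an $m$-fold cyclic branched covering, so it has degree $m$ for the induced orientation.

Thus $X_m$ is the principal $G'$-bundle over $S^k$ classified by $m\omega$, and it is diffeomorphic to $X$.
\end{proof}

As ${\rm SU}(2)={\rm Sp}(1)=S^3$, we obtain the following.

\begin{cor} \label{cor:spheres}
The total space of any principal $S^3$-bundle over $S^5$ or $S^7$ admits a generalized K\"ahler structure. In particular, this holds for $S^3\times S^5$ and $S^3\times S^7$.
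\end{cor}

\begin{rem}
1) As $\pi_4(S^3)=\mathbb{Z}_2$ and $\pi_6(S^3)=\mathbb{Z}_{12}$, the two products arise as a double branched covering of ${\rm SU}(3)$ and a twelve-fold branched covering of ${\rm Sp}(2)$. The coverings of ${\rm Sp}(2)$ also include the manifold of Hilton and Roitberg \cite{HilRoi}, an $H$-space which is not homotopy equivalent to a Lie group.

2) A generalized K\"ahler metric is pluriclosed with respect to both of its complex structures. So, by \cite{Cav-SKT}, the complex structures obtained on $S^3\times S^5$ and $S^3\times S^7$ are not those of Calabi and Eckmann.

3) We now know that $S^3\times S^{2j+1}$ is generalized K\"ahler for $j=0,1,2,3$. We do not know whether this holds for any $j\geq4$.
\end{rem}

\end{document}
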